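\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Softening tilings by prescribing their edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cell of a tiling is \emph{soft} if through each of its boundary points there passes a smooth curve that stays in the boundary. Settling a conjecture of Domokos, Goriely, G.~Horv\'ath and Reg\H{o}s, Ambrus and Dancs\'o showed that all cells of a locally polyhedral tiling of $\R^3$ can be made soft by deformations near the nodes. We give a short, self-contained proof of their theorem. We two-color the edges at a node by an elementary induction, and then carry them onto explicit cubic arcs by the flow of a vector field on the sphere. The same argument covers straight, curved and mutually tangent edges.
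\end{abstract}

\maketitle

\section{Overview}

The most familiar space-filling shapes, such as cubes and prisms, have sharp corners. In the plane, corners are unavoidable: Domokos, G.~Horv\'ath and Reg\H{o}s~\cite{DHR} proved that, under mild assumptions, a tile has at least two of them on average. In space they can be removed. Domokos, Goriely, G.~Horv\'ath and Reg\H{o}s~\cite{DGHR} did this by splitting the edges at each node into two color classes and bending the two classes towards opposite directions. Their method needs a combinatorial hypothesis, and they conjectured that the conclusion holds for all polyhedral tilings. Ambrus and Dancs\'o~\cite{AD} proved this, even for tilings that are polyhedral only locally and up to homeomorphism.

The proof in~\cite{AD} obtains the coloring from the Four Color Theorem or from a theorem of Thomassen~\cite{Tho}. It then bends the edges by a shear along a generic axis, assembled from a singular profile function, an angular interpolation, a smoothing of that interpolation, and a cutoff. A separate calculation shows that the bent edges join smoothly. Curved edges require a second pass, which begins by assuming that a preliminary deformation has separated their half-tangents.

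Our aim is a simpler proof. We write down the bent edges first, as the arcs $t\mapsto(it^3,0,\pm t)$ for $i=1,\dots,n$, whose smooth joining is evident. One lemma then shows that \emph{any} $n$ arcs issuing from a point can be deformed, near that point, into \emph{any} other $n$ arcs. No general position is needed, and the faces never have to be examined. The coloring comes from a short induction. The only outside results used are the Jordan curve theorem, the inverse function theorem, and the basic theory of ordinary differential equations.

\section{Terminology and results}

Our definitions are those of~\cite{AD}. We write $o$ for the origin and $S^2$ for the unit sphere. \emph{Smooth} means $C^2$. A \emph{smooth curve} is the image of a compact interval under an injective smooth map whose derivative vanishes nowhere, the endpoints included. Its \emph{half-tangent} at an endpoint is the tangent ray that points along the curve.

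A \emph{tiling} of $\R^3$ is a covering by closed topological $3$-balls, the \emph{cells}, with disjoint interiors. All tilings are assumed \emph{normal}: the inradii of the cells are bounded away from zero, and their circumradii are bounded. A tiling is \emph{polyhedral} if its cells are convex polyhedra, any two of which are disjoint or meet in a vertex, an edge or a face of both.

The \emph{type} of a point $p$ is the pair $(m,q)$, where $m$ counts the cells containing $p$, and $q$ is the largest dimension of a topological ball through $p$ on which this count is constant.

\begin{definition}
A tiling is \emph{polyhedric} if the following hold.
\begin{enumerate}
\item Two distinct cells are disjoint or meet in a closed topological ball of dimension at most~$2$.
\item Only the types $(1,3)$, $(2,2)$, $(m,1)$ with $m\geq3$, and $(m,0)$ with $m\geq4$ occur. The closures of the connected components of the first three kinds are the cells, the \emph{faces} and the \emph{edges}. Points of the last kind are the \emph{nodes}.
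\item Faces have smooth relative interiors, and edges are smooth curves joining exactly two nodes.
\end{enumerate}
It is \emph{locally polyhedral} if, in addition, each node $V$ is the center of a ball that meets only edges and faces incident to $V$, and in which the tiling is homeomorphic, as a cell complex, to a neighborhood of a node of some polyhedral tiling.
\end{definition}

The cells of a polyhedral tiling cut a small sphere around a node into convex spherical polygons. Hence every node $V$ of a locally polyhedral tiling has the following two properties.
\begin{enumerate}
\item[(L1)] $V$ has positive distance from the set of the other nodes. It is an endpoint of finitely many edges $e_1,\dots,e_n$, and near $V$ no two of these have another common point.
\item[(L2)] There is a subdivision of $S^2$ into convex polygons, each with at least three vertices, whose vertices correspond to $e_1,\dots,e_n$ and whose polygons correspond to the cells containing $V$, with incidences preserved.
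\end{enumerate}

A cell is \emph{soft} if each of its boundary points is an interior point of a smooth curve lying in its boundary. In a polyhedric tiling this can fail only at nodes, and the next definition describes how it is to be repaired there.

\begin{definition}\label{def:soften}
A node $V$ of a polyhedric tiling can be \emph{completely softened} if there are an open neighborhood $K(V)$ of $V$, a line $t_V$ through $V$, and a homeomorphism $\Phi$ of $\R^3$ such that
\begin{enumerate}
\item[(a)] $\Phi$ fixes $V$ and all points outside $K(V)$;
\item[(b)] on the relative interior of each edge and face at $V$, the map $\Phi$ is a smooth diffeomorphism onto its image;
\item[(c)] each edge at $V$ is mapped to a smooth curve whose half-tangent at $V$ is contained in $t_V$;
\item[(d)] each cell containing $V$ has two edges at $V$ whose images have opposite half-tangents at $V$ and together form a smooth curve.
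\end{enumerate}
The tiling can be \emph{completely softened} if all its nodes can, with the sets $K(V)$ pairwise disjoint.
\end{definition}

Two edges of a cell may share both endpoints, as in the spindle of~\cite[Section~5.3]{AD}. Their union is then a loop, and in~(d) this loop is understood to be cut open at the second node.

We prove the main result of~\cite{AD}, which contains Conjecture~1 of~\cite{DGHR}.

\begin{theorem}[Ambrus and Dancs\'o {\cite[Theorem~3]{AD}}]\label{thm:main}
If a tiling of $\R^3$ is locally polyhedral, then it can be completely softened.
\end{theorem}

Several ideas in the proof come from earlier work. The use of a two-coloring is due to~\cite{DGHR}, and our cubic arcs have the same order of contact with the axis as the bent edges of~\cite{AD}. Deforming each sphere around the node within itself was suggested by a referee of~\cite{AD}. That scheme is outlined in Remark~3 there, subject to flatness conditions that are left unspecified; prescribing the images of the edges disposes of such conditions. The flow in Lemma~\ref{lem:star} is an explicit instance of the usual proof of the isotopy extension theorem~\cite[Chapter~8]{Hir}.

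Lemma~\ref{lem:color} is a known consequence of Petersen's matching theorem in its form with one forbidden edge; see~\cite{BKL} for the passage from matchings to colorings. Our direct proof adapts, in dual form, Frink's reduction~\cite{Fri} and the device of Biedl, Bose, Demaine and Lubiw~\cite{BBDL} of reducing next to a distinguished edge. In the planar setting, the Jordan curve theorem takes the place of Frink's lemma on bridges.

\section{Softening the nodes}

We need one combinatorial and one geometric lemma. By a \emph{triangulation} we mean a finite graph embedded in the sphere in which every face is a disc bounded by a cycle with three distinct vertices. Parallel edges are allowed, but loops are not. A two-coloring of the vertices is \emph{good} if both colors appear on every face, and it \emph{separates} two vertices if their colors differ.

\begin{lemma}\label{lem:color}
For every edge $ab$ of a triangulation $G$, some good coloring of $G$ separates $a$ and $b$.
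\end{lemma}

\begin{proof}
We use induction on the number of vertices. If there are three, then all faces contain $a$ and $b$, and the claim is trivial. Otherwise, let $abc$ be a face, and let $acd$ and $bcd'$ be the faces across its sides $ac$ and $bc$.

\smallskip
\emph{Case 1: $c$ has degree two.} The two faces at $c$ form a digon bounded by two edges $ab$. Delete $c$ and one of these edges, and color the remaining triangulation by induction, separating $a$ and $b$. Both faces at $c$ contain $a$ and $b$, so $c$ may receive either color.

\smallskip
\emph{Case 2: $d=d'$.} If $c$ has degree three, delete it, color the rest by induction, separating $a$ and $b$, and give $c$ the color opposite to that of $d$. Each face at $c$ contains $a,b$ or $c,d$, so the coloring is good.

If $c$ has larger degree, then the sides $cd$ and $cd'$ are parallel edges, and they cut the sphere into two discs. Gluing these two edges together turns each disc into a triangulation. In the one containing $a$ and $b$, the vertex $c$ has degree three. Color it as just described, which separates $a,b$ as well as $c,d$. Color the other one by induction, separating $c$ and $d$. After a swap of colors if necessary, the two colorings agree on their only common vertices, $c$ and $d$.

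\smallskip
\emph{Case 3: $c$ has degree at least three, and $d\neq d'$.} Now $cd,ca,cb,cd'$ are four distinct edges, in this order around $c$, and the sets $\{b,d\}$ and $\{a,d'\}$ are disjoint. Suppose that $b,d$ are equal or adjacent, and that so are $a,d'$. Then we get two cycles, with vertex sets $\{c,b,d\}$ and $\{c,a,d'\}$, that cross at $c$ and have no other common point. This contradicts the Jordan curve theorem. By symmetry, we may thus assume that $b$ and $d$ are distinct and nonadjacent.

Delete $ac$ and collapse the resulting quadrilateral $abcd$, identifying $b$ with $d$, $ab$ with $ad$, and $cb$ with $cd$. No loop is created, so we obtain a smaller triangulation. Color it by induction, separating $a$ from the merged vertex. In $G$, this coloring separates $a$ from both $b$ and $d$, so both colors appear on the two removed faces as well.
\end{proof}

A \emph{star} is a finite sequence of smooth curves with the common endpoint $o$, no two of which have another common point in some neighborhood of $o$. Their half-tangents may coincide.

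\begin{lemma}\label{lem:star}
Let $(e_1,\dots,e_n)$ and $(g_1,\dots,g_n)$ be stars, and let $K$ be a neighborhood of $o$. There is a homeomorphism $\Phi$ of $\R^3$ that fixes $o$ and all points outside $K$, restricts to a smooth diffeomorphism of $\R^3\setminus\{o\}$, and maps each $e_i$ to a curve that coincides with $g_i$ near $o$.
\end{lemma}

\begin{proof}
We first regard stars as paths in
\[
Q=\{(p_1,\dots,p_n)\in(S^2)^n : p_i\neq p_j\text{ for }i\neq j\}.
\]
If $f$ parametrizes a smooth curve with $f(0)=o$, then $\langle f(t),f'(t)\rangle/t\to|f'(0)|^2>0$ as $t\to0^+$. So $|f(t)|$ has positive derivative for small $t>0$, and can be used there as a smooth parameter. Consequently, for small $\eps>0$, the sphere about $o$ of radius $r\in(0,\eps]$ meets $e_i$ in a single point $ru_i(r)$ and $g_i$ in a single point $rv_i(r)$, and $u=(u_i)$ and $v=(v_i)$ are smooth maps $(0,\eps]\to Q$. We take $\eps$ so small that the closed ball $B$ of radius $\eps$ about $o$ lies in $K$.

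Any two elements of $Q$ are joined by a piecewise smooth path: move the points one at a time, first to $n$ unused positions and then to their destinations. Hence there is a smooth map $w\colon(0,\eps]\to Q$ with
\[
w=v\ \text{ near }0\qquad\text{and}\qquad w=u\ \text{ near }\eps.
\]
Indeed, join $v(\eps/3)$ to $u(2\eps/3)$ over the middle third of the interval, and reparametrize near each break point so that the first two derivatives vanish there.

Next, for any smooth $p\colon(0,\eps]\to Q$, we interpolate the velocities of the points $p_i=p_i(r)$ by the vector field
\[
X(r,x)=\sum_{i=1}^n\Bigl(\prod_{j\neq i}\frac{|x-p_j|^2}{|p_i-p_j|^2}\Bigr)\,(p_i\times p_i')\times x .
\]
It is orthogonal to $x$, and $X(r,p_i)=(p_i\times p_i')\times p_i=p_i'$. Let $A_r(x)$ be the solution of
\[
\partial_rA_r(x)=X(r,A_r(x)),\qquad A_\eps(x)=x.
\]
Solutions have constant norm, so they exist for all $r\in(0,\eps]$, and each $A_r$ restricts to a diffeomorphism of $S^2$. By uniqueness, $A_r(p_i(\eps))=p_i(r)$.

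The map $A$ is $C^2$ in $(r,x)$. To see this, recall that the solutions of a system with $C^1$ right-hand side are $C^1$ jointly in the time and the initial value~\cite[Chapter~V]{Har}. As $X$ is a polynomial in $x$ with coefficients that are $C^1$ in $r$, this applies to our equation together with its variational equation $\partial_rD_xA=D_xX(r,A)\,D_xA$. Thus $A$ and $D_xA$ are $C^1$, and then so is $\partial_rA=X(r,A)$.

Define $F_p\colon B\to B$ by $F_p(o)=o$ and
\[
F_p(rx)=rA_r(x)\qquad(x\in S^2,\ 0<r\leq\eps).
\]
In polar coordinates this is the bijection $(r,x)\mapsto(r,A_r(x))$, whose differential is invertible. So $F_p$ is a smooth diffeomorphism of $B\setminus\{o\}$. Since $F_p$ and its inverse preserve the norm, both are continuous at $o$.

Finally, put $\Phi=F_w\circ F_u^{-1}$ on $B$. The paths $u$ and $w$ agree near $\eps$, and hence so do their vector fields and flows. Therefore $\Phi$ is the identity near $\partial B$, and we extend it by the identity to $\R^3$. As $u(\eps)=w(\eps)$, we have
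\[
\Phi(ru_i(r))=F_w(ru_i(\eps))=rw_i(r),
\]
and this equals $rv_i(r)$ for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each node $V$, let $K(V)$ be the open ball about $V$ whose radius is half the distance from $V$ to the set of the other nodes. These balls are pairwise disjoint. Fix $V$ and take it as the origin. By~(L1), its edges $e_1,\dots,e_n$ form a star.

Cut the polygons of~(L2) into triangles by diagonals and apply Lemma~\ref{lem:color}. This assigns a sign $\sigma_i\in\{+1,-1\}$ to each $e_i$ so that every cell containing $V$ has edges of both signs. Let $t_V$ be the third coordinate axis, and set
\[
g_i=\{(it^3,\,0,\,\sigma_it):0\leq t\leq1\},\qquad i=1,\dots,n.
\]
These arcs form a star. Let $\Phi$ be the map given by Lemma~\ref{lem:star} with $K=K(V)$.

Conditions (a) and (b) of Definition~\ref{def:soften} hold by that lemma. The curve $\Phi(e_i)$ is smooth away from $o$, because $\Phi$ is a smooth diffeomorphism there. Near $o$ it coincides with $g_i$, which is smooth and leaves $o$ in the direction $(0,0,\sigma_i)$. This gives~(c). For a cell containing $V$, choose edges $e_i,e_j$ of it with $\sigma_i=+1$ and $\sigma_j=-1$. Their images have opposite half-tangents, and near $o$ their union is parametrized by
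\[
t\mapsto\begin{cases}(it^3,0,t)&\text{for }t\geq0,\\(-jt^3,0,t)&\text{for }t\leq0.\end{cases}
\]
This map is $C^2$ with nonzero derivative, which proves~(d).
\end{proof}

\section{Examples}

We close with two illustrations of the scope of the argument.

\subsection{Edges that wind around each other}
Consider the smooth curves given for $0<t\leq1$ by
\[
(t,0,0)\qquad\text{and}\qquad\bigl(t,\ e^{-1/t}\cos(1/t),\ e^{-1/t}\sin(1/t)\bigr),
\]
with $o$ added as an endpoint. Complete them to a star with four segments, and use Lemma~\ref{lem:star} to carry the six edges at a node of the cube tiling onto this star. The resulting tiling is locally polyhedral. Two of its edges wind around each other infinitely often, so in every neighborhood of the node, every line is parallel to a chord of their union. The shear of~\cite{AD} needs an axis parallel to no such chord, and can therefore be applied only after the edges have been unwound. The proof above treats this node like any other.

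\subsection{Nodes that are not locally polyhedral}
Property~(L2) was used only to find the signs. Conversely, any complete softening provides signs, according to the ray of $t_V$ along which each edge leaves $V$. Hence a node of a polyhedric tiling that satisfies~(L1) can be completely softened \emph{if and only if} its edges can be two-colored so that every cell containing it has edges of both colors. For such nodes, the coloring obstruction exhibited in~\cite[Section~5.4]{AD} is the only one.

\end{document}
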